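\documentclass{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Far}{Far}

\title[Parabolic rectifiability and the Jones function]{A short proof of the square function characterization of parabolic rectifiability}
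\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite measure on parabolic space-time with positive and finite upper density is parabolic rectifiable exactly when its Jones square function is finite almost everywhere. We give a short, self-contained proof of this recent theorem. For one implication, a single stopping time on the dyadic cubes of a fixed plane produces a regular Lip(1,1/2) graph as an explicit series of smooth functions. The other implication follows from one Calder\'on--Zygmund decomposition. No Reifenberg parametrization, corona decomposition or alpha number is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The beta numbers of Jones \cite{Jon} turn questions about rectifiability into square function estimates. In Euclidean space, David and Semmes \cite{DS} characterized uniform rectifiability by a Carleson condition on these numbers. For a measure with positive and finite upper density, Tolsa \cite{Tol} and Azzam and Tolsa \cite{AT} proved that rectifiability is equivalent to the almost everywhere finiteness of the square function. Edelen, Naber and Valtorta \cite{ENV} gave a quantitative approach to the sufficiency of this condition.

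When space-time carries the scaling of the heat equation, Lipschitz graphs are too rough to serve as models, since caloric measure may be singular on them \cite{KW}. They are replaced by \emph{regular} Lip(1,1/2) graphs \cite{LM,HLN}. With these models, the parabolic version of the theorem of Azzam and Tolsa appeared in two recent works. Koirala \cite{Koi} announced it, with a Lean formalization, as part of a broader theory based on neck decompositions. Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH} treat codimension one. To obtain rectifiability, they combine David--Mattila cubes, a regular bi-Lipschitz refinement of the Reifenberg theorem of \cite{HHM}, and the corona decomposition of \cite{AT}, whose adaptation they sketch. For the converse they pass through Tolsa's alpha numbers.

Here we prove the main theorem of \cite{BGHH} without any of these tools. Apart from calculus and basic measure theory, we only use the $5r$-covering lemma.

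\subsection{Main result}

For a finite Borel measure $\mu$ on $\R^{n+1}=\R^n\times\R$, $n\ge1$, put
\[
\beta_\mu(\X,r)^2:=\inf_V\frac1{r^{n+3}}\int_{B(\X,r)}\dist(\Y,V)^2\,d\mu(\Y).
\]
Here $B(\X,r)$ is a parabolic cylinder and $V$ ranges over the hyperplanes parallel to the time axis. The remaining notation is in Section~\ref{s:prelim}.

\begin{thm}[Finite Jones function is equivalent to rectifiability]\label{t:main}
Let $\mu$ be a finite Borel measure on $\R^n\times\R$ such that
\begin{equation}\label{e:density}
0<\Theta^{n+1,*}(\X,\mu):=\limsup_{r\to0}\frac{\mu(B(\X,r))}{r^{n+1}}<\infty
\qquad\text{for $\mu$-a.e. }\X.
\end{equation}
Then
\begin{equation}\label{e:jones}
\int_0^1\beta_\mu(\X,r)^2\,\frac{dr}r<\infty\qquad\text{for $\mu$-a.e. }\X
\end{equation}
if and only if $\mu$ is parabolic rectifiable, meaning that $\mu\ll\cH_p^{n+1}$ and that countably many regular Lip(1,1/2) graphs cover $\mu$-almost all of $\R^{n+1}$.
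\end{thm}

\begin{rem}[Scope]
As in \cite{BGHH}, the hypothesis \eqref{e:density} is needed only to deduce rectifiability from \eqref{e:jones}. We do not recover the parametrization theorem of \cite{BGHH}, nor the more general statements of \cite{Koi}.
\end{rem}

\subsection{Outline of the proof and organization}

Section~\ref{s:prelim} contains the definitions and two elementary lemmas. Sections~\ref{s:graph} and~\ref{s:suff} deduce rectifiability from \eqref{e:jones}, and Section~\ref{s:nec} proves the converse.

\medskip\noindent\textbf{First implication.}
By exhaustion, it suffices to find one regular graph that carries some of the mass. After localizing, we may assume that the measure has bounded density, definite total mass and very small Jones function. We then run through the dyadic cubes of its best approximating plane. At each generation we discard the mass above cubes that carry too little of it, the mass above cubes whose best plane is too steep, and the mass far from any nearby best plane. The surviving planes are glued into a function $A$. The three losses are controlled, respectively, by the volume of the top cube, by $\int|\nabla A|^2$, and by Chebyshev's inequality.

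This strategy goes back to David and Semmes \cite{DS} and L\'eger \cite{Leg}. See \cite{Dab} for a version with all three stopping conditions, and \cite{BHHLN} for Ahlfors regular parabolic sets. Our gluing formula is a scalar form of Reifenberg's iteration, as in \cite{DT}. The savings come from the way these ideas are arranged.
\begin{itemize}
\item The stopping cubes lie in a fixed plane, not on the support of the measure. They are disjoint there, so the low density estimate takes one line.
\item Far points are removed above a neighborhood of each cube. Thus the mass above adjacent cubes automatically lies on the same sheet, and the stopping time is defined without comparing any two planes.
\item The function $A$ is a series whose terms obey a pointwise square summable bound. This gives both its regularity and the estimate for $\int|\nabla A|^2$, with no extension theorem.
\end{itemize}

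\medskip\noindent\textbf{Second implication.}
We project $\mu$ to the base of a regular graph and make a Calder\'on--Zygmund decomposition. This bounds $\beta_\mu$ by the flatness coefficients of the graph plus an error of Marcinkiewicz type. Both devices are classical \cite[Chapter~I]{Ste}, and versions of them are applied to the alpha numbers in \cite{Tol} and \cite{BGHH}. We apply them directly to the beta numbers.

\section{Preliminaries}\label{s:prelim}

We write $a\lesssim b$ for $a\le Cb$, and specify in each argument what $C$ may depend on.

\subsection{Parabolic setting}

\begin{itemize}
\item (Metric) We use $\rho((X,t),(Y,s)):=\max\{|X-Y|,|t-s|^{1/2}\}$. Its closed balls $B(\X,r)$ are the parabolic cylinders, and $\dist$ and $\diam$ refer to $\rho$. The Hausdorff measure $\cH^{n+1}_p$ is defined with $d_p:=|X-Y|+|t-s|^{1/2}$. Since $\rho\le d_p\le2\rho$, both metrics give the same null sets and the same Lipschitz functions.

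\item (Base) Let $\Pee:=\R^{n-1}\times\R$, with points $z=(x,t)$, the metric $\rho$, and Lebesgue measure $|\cdot|$. We write the point $((x,h),t)\in\R^n\times\R$ as $(z,h)$, and set $\pi(z,h):=z$. The operators $\nabla$ and $\Delta$ act in $x$ only. They vanish if $n=1$.

\item (Vertical planes) A \emph{vertical plane} is a set $H\times\R$, with $H$ an affine hyperplane of $\R^n$. The distance to it is the same for $\rho$ and $d_p$. A function on $\Pee$ is called \emph{affine} if it has the form $L(x,t)=a+p\cdot x$. Its graph is a vertical plane, whose distance from $(z,h)$ is $|h-L(z)|/(1+|\nabla L|^2)^{1/2}$.

\item (Best planes) If $\nu$ is a finite measure and $E$ is bounded with $\nu(E)>0$, then some vertical plane minimizes $\int_E\dist(\cdot,V)^2\,d\nu$, by compactness. We call it a \emph{best plane} for $E$.
\end{itemize}

\subsection{Flatness coefficients and regular graphs}

\begin{defn}[Regular Lip(1,1/2) functions and graphs]
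For continuous $g:\Pee\to\R$, let
\[
\gamma_g(z,r)^2:=\inf_{L\text{ affine}}\frac1{r^2}\fint_{B(z,r)}|g-L|^2 .
\]
We call $g$ \emph{regular} if it is Lipschitz with respect to $\rho$ and
\begin{equation}\label{e:regular}
\sup_{z_0\in\Pee,\ R>0}\ \frac1{R^{n+1}}\int_{B(z_0,R)}\int_0^R\gamma_g(z,r)^2\,\frac{dr}r\,dz<\infty .
\end{equation}
A \emph{regular graph} is the image of $\{(z,g(z)):z\in\Pee\}$, with $g$ regular, under a rotation of the spatial variables.
\end{defn}

This is the definition used in \cite{BGHH}. The class of regular graphs is preserved by translations, spatial rotations and the dilations $(X,t)\mapsto(\lambda X,\lambda^2t)$. The functions $\beta_\mu$, $\gamma_g$ and $\Theta^{n+1,*}$ are Borel, since they can be computed with countably many planes or radii.

\subsection{Dyadic cubes in the base}

Let $r_k:=2^{-k}$. Let $\cD_k$ be the standard grid of half-open boxes in $\Pee$ with spatial side $r_k$ and time side $r_k^2$. For $Q\in\cD_k$ we put $\ell(Q):=r_k$, so that $|Q|=r_k^{n+1}$, and we write $\widehat Q$ for the parent of $Q$. The concentric half-open box obtained by multiplying \emph{every} side of $Q$ by $\lambda$ is denoted by $\lambda Q$. The following facts about $Q\in\cD_k$ can be checked one coordinate at a time.
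\begin{enumerate}
\item[(D1)] $3Q\subset2\widehat Q$ and $9Q\subset9\widehat Q$.
\item[(D2)] If $B(z,r_k)$ meets $Q$, then $z\in3Q$. If it meets $3Q$, then $z\in5Q$.
\item[(D3)] If $Q'$ is dyadic, $\ell(Q')\le\ell(Q)$ and $5Q'\cap5Q\ne\emptyset$, then $Q'\subset9Q$.
\end{enumerate}

\subsection{Auxiliary results}

We will work with Borel measures $\nu$ satisfying the growth condition
\begin{equation}\label{e:growth}
\nu(U)\le\diam(U)^{n+1}\qquad\text{for all Borel sets }U\subset\R^{n+1}.
\end{equation}
Such a measure cannot concentrate near the intersection of two transversal vertical planes. This gives the following variant of a standard lemma (compare \cite{DS,Leg,AT}).

\begin{lem}[Two planes close to the same mass are close]\label{l:planes}
Let $\nu$ satisfy \eqref{e:growth} and let $0<\delta<1$. Let $Q$ be a dyadic cube, $r:=\ell(Q)$, and let $E\subset\pi^{-1}(Q)$ be a Borel set with $\nu(E)\ge\delta|Q|$. Suppose that $L$ is affine, $|\nabla L|\le1$, $V$ is a vertical plane, and
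\[
\int_E\Big(|h-L(z)|^2+\dist((z,h),V)^2\Big)\,d\nu(z,h)\le b^2r^{n+3}.
\]
If $b\ge0$ is small enough, then $V$ is the graph of an affine function $L'$, and
\[
r^{-1}|L'-L|+|\nabla(L'-L)|\lesssim b\qquad\text{on }3Q.
\]
The threshold for $b$ and the implicit constant depend only on $n$ and $\delta$.
\end{lem}

\begin{proof}
We may assume $b>0$. Write $\dist((z,h),V)=|\alpha h-M(z)|$, where $\alpha\ge0$, $M$ is affine and $\alpha^2+|\nabla M|^2=1$. Put $N:=M-\alpha L$, so that $|\nabla N|\le2$, and put $s:=br\sqrt{2/\delta}$. By Chebyshev's inequality, the integrand is at most $s^2$ on a set $E'\subset E$ with $\nu(E')\ge\delta|Q|/2$. Therefore
\[
|h-L(z)|\le s\quad\text{and}\quad|N(z)|\le2s\qquad\text{for }(z,h)\in E'.
\]

We claim that $|\nabla N|\lesssim b$. This is clear if $|\nabla N|\le s/r$. Otherwise $\tau:=s/|\nabla N|$ lies in $[s/2,r)$. The set $\{z\in Q:|N(z)|\le2s\}$ has width at most $4\tau$ in one spatial direction, so it is covered by $\lesssim(r/\tau)^{n-2}(r/\tau)^2$ balls of radius $\tau$. Above any one of these balls, the heights of two points of $E'$ differ by at most $2\tau+2s\le6\tau$. Hence \eqref{e:growth} gives
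\[
\delta r^{n+1}/2\le\nu(E')\lesssim(r/\tau)^n\,\tau^{n+1}=r^n\tau .
\]
Thus $\tau\gtrsim r$, which proves the claim.

Since $E'\ne\emptyset$, it follows that $|N|\lesssim br$ on $3Q$. Moreover $1\le\alpha+|\nabla M|\le2\alpha+|\nabla N|$, so $\alpha\ge1/4$ when $b$ is small. Then $V$ is the graph of $L':=M/\alpha$, and $L'-L=N/\alpha$.
\end{proof}

For a smooth function $f$ on $\Pee$, we use the pointwise abbreviation
\[
[f]_k:=r_k^{-1}|f|+|\nabla f|+r_k|\nabla^2f|+r_k|\partial_tf|.
\]
The next lemma is an almost orthogonality estimate in the spirit of Dorronsoro \cite{Dor}. The use of Taylor's formula at small scales is as in \cite[Section~2.4]{BGHH}.

\begin{lem}[Square summable series are regular]\label{l:series}
For $k\ge1$, let $v_k\in C_c^\infty(\Pee)$ and let $a_k\ge0$ be Borel functions with $\sum_ka_k^2\le1$ everywhere. Suppose that
\begin{equation}\label{e:pieces}
[v_k]_k\le a_k(z)\quad\text{on }B(z,r_k),\qquad\text{for all }z\in\Pee,\ k\ge1,
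\end{equation}
and that the sums $A_k:=v_1+\dots+v_k$ satisfy $|\nabla A_k|\le2$. Then $A:=\sum_kv_k$ is regular and
\begin{equation}\label{e:energy}
\int_\Pee|\nabla A|^2\lesssim\sum_k\int_\Pee a_k^2 .
\end{equation}
All constants depend only on $n$.
\end{lem}

\begin{proof}
\textbf{Step 1:} the Lipschitz bound. Since $a_k\le1$, we have $|A|\le1$, $|A-A_k|\le r_k$ and $|\partial_tA_k|\le2/r_k$. Let $r:=\rho(z,w)>0$. If $r\ge1$, then $|A(z)-A(w)|\le2r$. Otherwise, choosing $k$ with $r_k\le r<2r_k$, we get
\[
|A(z)-A(w)|\le2r_k+2r+2r^2/r_k\le8r .
\]

\textbf{Step 2:} the Carleson condition. If $r\le r_k$, compare $v_k$ on $B(z,r)$ with its first order Taylor polynomial in $x$ at $z$. By \eqref{e:pieces}, the error is $\lesssim r^2a_k(z)/r_k$. If $r>r_k$, compare $v_k$ with $0$ and use $|v_k|\le r_ka_k$. With $\theta_k(r):=\min\{r/r_k,r_k/r\}$, both cases give
\[
\gamma_{v_k}(z,r)\lesssim\theta_k(r)\Big(a_k(z)^2+\fint_{B(z,r)}a_k^2\Big)^{1/2}.
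\]
Now $\gamma_A\le\sum_k\gamma_{v_k}$ and $\sum_k\theta_k(r)\le4$. Hence, by Cauchy--Schwarz,
\[
\gamma_A(z,r)^2\lesssim\sum_k\theta_k(r)\Big(a_k(z)^2+\fint_{B(z,r)}a_k^2\Big).
\]
For $r\le R$, the integral of the bracket over $z\in B(z_0,R)$ is at most $2\int_{B(z_0,2R)}a_k^2$. Since $\int_0^\infty\theta_k(r)\,dr/r=2$, we conclude that
\[
\int_{B(z_0,R)}\int_0^R\gamma_A(z,r)^2\,\frac{dr}r\,dz\lesssim\int_{B(z_0,2R)}\sum_ka_k^2\lesssim R^{n+1}.
\]

\textbf{Step 3:} the energy. For $i\le j$, an integration by parts gives
\[
\Big|\int\nabla v_i\cdot\nabla v_j\Big|=\Big|\int v_j\,\Delta v_i\Big|\lesssim2^{i-j}\int a_ia_j\le2^{i-j}\int(a_i^2+a_j^2).
\]
Summing, we obtain \eqref{e:energy} for each $A_k$, uniformly in $k$. It passes to the uniform limit $A$ by weak lower semicontinuity.
\end{proof}

\section{A regular graph for a measure with small Jones function}\label{s:graph}

Let $K:=25n$. This section is devoted to the following result.

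\begin{prop}[One graph carries most of the mass]\label{p:graph}
For each $\delta\in(0,1)$ there is $\ve=\ve(n,\delta)>0$ with the following property. Let $\nu$ satisfy \eqref{e:growth} and be concentrated on a Borel set $F$ with $\diam F<1$. If
\begin{equation}\label{e:small}
\int_0^{2K}\beta_\nu(\X,r)^2\,\frac{dr}r\le\ve^2\qquad\text{for all }\X\in F,
\end{equation}
then there is a regular graph $\Gamma$ such that $\nu(F\setminus\Gamma)\le2\delta$.
\end{prop}

In this section, implicit constants depend only on $n$ and $\delta$, and $\ve$ is small in terms of them. We may assume that $\nu(F)>\delta$. After a spatial rotation and a translation, we may also assume that $\{h=0\}$ is a best plane for $F$ and that $\pi(F)\subset Q_0:=[0,1)^n\in\cD_0$.

\subsection{The stopping time}

\begin{notation}[Light, steep and good cubes]
We define Borel sets $F=F_0\supset F_1\supset\cdots$ recursively. Given $F_k$, put
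\[
E_Q:=F_k\cap\pi^{-1}(Q),\qquad E_Q^*:=F_k\cap\pi^{-1}(9Q),\qquad Q\in\cD_k.
\]
Only cubes with $E_Q\neq\emptyset$ are considered. They all lie in $Q_0$, and we classify them as follows.
\begin{itemize}
\item $Q$ is \emph{light} if $\nu(E_Q)\le\delta|Q|$, and \emph{heavy} otherwise. For heavy $Q$, we choose a best plane $V_Q$ for $E_Q^*$ and set
\[
\beta_Q^2:=r_k^{-(n+3)}\int_{E_Q^*}\dist(\cdot,V_Q)^2\,d\nu .
\]
\item A heavy cube $Q$ is \emph{good} if $V_Q$ is the graph of an affine function $L_Q$ with $|\nabla L_Q|\le1$, and \emph{steep} otherwise. The good cubes in $\cD_k$ form the family $\cG_k$.
\end{itemize}
For $Q\in\cG_k$, let $\Far(Q):=\{(z,h)\in E_Q^*:|h-L_Q(z)|>r_k\}$. Finally, set
\begin{equation}\label{e:next}
F_{k+1}:=\bigcup_{Q\in\cG_k}E_Q\ \setminus\ \bigcup_{Q\in\cG_k}\Far(Q).
\end{equation}
At the first step we choose $V_{Q_0}=\{h=0\}$, so that $\cG_0=\{Q_0\}$ and $L_{Q_0}=0$.
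\end{notation}

By \eqref{e:next}, if $E_Q\ne\emptyset$ and $Q\neq Q_0$, then all the strict ancestors of $Q$ in $Q_0$ are good. In particular, the light and steep cubes of all generations are pairwise disjoint. For good $Q\in\cG_k$ we also have
\begin{equation}\label{e:height}
\int_{E_Q^*}|h-L_Q(z)|^2\,d\nu\le2\beta_Q^2\,r_k^{n+3}.
\end{equation}

For $z\in\Pee$ and $k\ge0$, define
\[
b_k(z):=\max\{\beta_Q:\ Q\in\cD_k\text{ is heavy and }z\in5Q\},
\]
with $b_k(z):=0$ if there is no such cube. Note that $b_k$ vanishes outside $5Q_0$.

\begin{lem}[Square summability]\label{l:sum}
Every heavy $Q\in\cD_k$ satisfies $\diam E_Q^*\le Kr_k$. Moreover,
\begin{equation}\label{e:sum}
\sum_{k\ge0}b_k(z)^2\lesssim\ve^2\qquad\text{for every }z\in\Pee .
\end{equation}
\end{lem}

\begin{proof}
The diameter bound is clear for $k=0$. For $k\ge1$ the parent $\widehat Q$ is good, and (D1) and \eqref{e:next} give $E_Q^*\subset E^*_{\widehat Q}\setminus\Far(\widehat Q)$. So the points of $E_Q^*$ satisfy $z\in9Q$ and $|h-L_{\widehat Q}(z)|\le2r_k$. As $|\nabla L_{\widehat Q}|\le1$, we get $\diam E_Q^*\le(18\sqrt{n-1}+4)r_k\le Kr_k$.

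Consequently $E_Q^*\subset B(\X,r)$ whenever $\X\in E_Q^*$ and $r\ge Kr_k$. Since $V_Q$ is a best plane,
\begin{equation}\label{e:betaQ}
\beta_Q^2\lesssim\int_{Kr_k}^{2Kr_k}\beta_\nu(\X,r)^2\,\frac{dr}r\qquad\text{for every }\X\in E_Q^*.
\end{equation}
Fix $z$, and let $m$ be any index with $b_m(z)>0$. Choose a heavy $Q'\in\cD_m$ with $z\in5Q'$, and a point $\X\in E_{Q'}$. If $k\le m$ and $Q\in\cD_k$ is heavy with $z\in5Q$, then $Q'\subset9Q$ by (D3), and so $\X\in E_Q^*$. Thus \eqref{e:betaQ} applies to all these cubes with the same point $\X$, and \eqref{e:small} yields $\sum_{k\le m}b_k(z)^2\lesssim\ve^2$. This proves \eqref{e:sum}.
\end{proof}

\subsection{Construction of the graph}

\begin{notation}[Partition of unity and approximating functions]
By rescaling one fixed bump, choose smooth functions $0\le\psi_Q\le1$ that equal $1$ on $2Q$ and are supported in the interior of $3Q$. For each $k$, order the finite family $\cG_k$ and put
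\[
\varphi_Q:=\psi_Q\prod_{P\in\cG_k,\ P<Q}(1-\psi_P),\qquad Q\in\cG_k .
\]
Then $\sum_{Q\in\cG_k}\varphi_Q=1-\prod_{Q\in\cG_k}(1-\psi_Q)$, which equals $1$ on $\bigcup_{Q\in\cG_k}2Q$. The boxes $3Q$, $Q\in\cG_k$, have bounded overlap, so the product rule gives
\begin{equation}\label{e:leibniz}
[\varphi_Qf]_k\lesssim[f]_k\qquad\text{for smooth $f$ and }Q\in\cG_k\cup\cG_{k-1}.
\end{equation}
Set $A_0:=0$ and, for $k\ge1$,
\[
v_k:=\sum_{Q\in\cG_k}\varphi_Q\,(L_Q-A_{k-1}),\qquad A_k:=A_{k-1}+v_k .
\]
\end{notation}

It is immediate from the definition that, for every $k\ge0$,
\begin{equation}\label{e:Ak}
A_k=\sum_{Q\in\cG_k}\varphi_QL_Q\qquad\text{on }\bigcup_{Q\in\cG_k}2Q .
\end{equation}

\begin{lem}[Each new plane is close to the previous graph]\label{l:step}
Let $k\ge1$ and let $Q\in\cD_k$ be heavy. Then $V_Q$ is the graph of an affine function $L_Q$, even if $Q$ is steep. For every $z\in\Pee$,
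\begin{equation}\label{e:step}
[L_Q-A_{k-1}]_k\lesssim b_k(z)+b_{k-1}(z)\qquad\text{on }3Q\cap B(z,r_k).
\end{equation}
\end{lem}

\begin{proof}
Let $P\in\cG_{k-1}$ satisfy $3P\cap3Q\ne\emptyset$. The parent $\widehat Q$ is one such cube. By (D3) we have $Q\subset9P$, so $E_Q\subset E_P^*\cap E_Q^*$. In view of \eqref{e:height}, the hypotheses of Lemma~\ref{l:planes} hold for $E=E_Q$, $L=L_P$, $V=V_Q$ and $b=C(\beta_P+\beta_Q)$, and $b\lesssim\ve$ by \eqref{e:sum}. Hence $V_Q$ is the graph of an affine function $L_Q$, and
\[
[L_Q-L_P]_k\lesssim\beta_P+\beta_Q\qquad\text{on }3Q.
\]
Since $3Q\subset2\widehat Q$, formula \eqref{e:Ak} gives
\[
L_Q-A_{k-1}=\sum_{P\in\cG_{k-1}}\varphi_P\,(L_Q-L_P)\qquad\text{on }3Q.
\]
At a point $w\in3Q\cap B(z,r_k)$, only the boundedly many cubes $P$ with $w\in3P$ contribute. For these, (D2) gives $z\in5P\cap5Q$, so $\beta_P+\beta_Q\le b_{k-1}(z)+b_k(z)$. Now \eqref{e:step} follows from \eqref{e:leibniz}.
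\end{proof}

\begin{lem}[The limit function]\label{l:limit}
The function $A:=\lim_kA_k$ is regular and satisfies $\int_\Pee|\nabla A|^2\lesssim\ve^2$. For $k\ge1$ and every heavy $Q\in\cD_k$,
\begin{equation}\label{e:close}
|A-L_Q|\lesssim\ve r_k\qquad\text{on }Q.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:step}, \eqref{e:leibniz} and bounded overlap, the functions $v_k$ satisfy \eqref{e:pieces} with $a_k:=C(b_k+b_{k-1})$. By \eqref{e:sum}, we have $\sum_ka_k^2\le C\ve^2\mathbf 1_{5Q_0}\le1$.

Next, we check by induction that $|\nabla A_k|\le2$. Outside $\supp v_k$ we have $\nabla A_k=\nabla A_{k-1}$. Each point of $\supp v_k$ lies in $3Q$ for some $Q\in\cG_k$, and there
\[
|\nabla A_k|\le|\nabla L_Q|+|\nabla(A_{k-1}-L_Q)|+|\nabla v_k|\le1+C\ve\le2 .
\]
Lemma~\ref{l:series} now gives the first two assertions. Finally, \eqref{e:close} follows from \eqref{e:step} and the bound $|A-A_{k-1}|\le\sum_{j\ge k}|v_j|\lesssim\ve r_k$.
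\end{proof}

\subsection{The discarded mass}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:graph}}]
Let $\Gamma$ be the graph of $A$, and let $(z,h)\in\bigcap_kF_k$. For each $k\ge1$, the cube $Q\in\cD_k$ containing $z$ is good and $|h-L_Q(z)|\le r_k$. By \eqref{e:close}, $|h-A(z)|\lesssim r_k$ for all $k$, so $(z,h)\in\Gamma$. It therefore follows from \eqref{e:next} that
\[
\nu(F\setminus\Gamma)\le\sum_{Q\text{ light}}\nu(E_Q)+\sum_{Q\text{ good}}\nu(\Far(Q))+\sum_{Q\text{ steep}}\nu(E_Q).
\]

The light cubes are disjoint subsets of $Q_0$, so the first sum is at most $\delta$.

By Chebyshev's inequality, \eqref{e:height} and \eqref{e:sum}, the second sum is at most
\[
2\sum_{Q\text{ good}}\beta_Q^2|Q|\le2\int_{Q_0}\sum_kb_k^2\lesssim\ve^2 .
\]

Let $Q$ be steep, so that $Q\neq Q_0$ and $|\nabla L_Q|>1$. Integrating $\partial_{x_i}(A-L_Q)$ along segments parallel to the $x_i$-axis and using \eqref{e:close}, we find
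\[
\Big|\fint_Q\nabla A-\nabla L_Q\Big|\le C\ve\le\frac12 .
\]
Hence $|Q|\le4\int_Q|\nabla A|^2$. Also $\nu(E_Q)\le K^{n+1}|Q|$, by \eqref{e:growth} and Lemma~\ref{l:sum}. The steep cubes are disjoint, so the third sum is $\lesssim\int_\Pee|\nabla A|^2\lesssim\ve^2$.

Altogether, $\nu(F\setminus\Gamma)\le\delta+C\ve^2\le2\delta$ when $\ve$ is small.
\end{proof}

\section{Finite Jones function implies rectifiability}\label{s:suff}

Assume \eqref{e:density} and \eqref{e:jones}. Since $\mu$ is finite and has finite upper density, the increasing closed sets
\[
S_j:=\{\X:\ \mu(B(\X,r))\le jr^{n+1}\text{ for all }r>0\},\qquad j=1,2,\dots,
\]
cover $\mu$-almost every point. They satisfy
\begin{equation}\label{e:Sj}
\mu(U\cap S_j)\le j\diam(U)^{n+1}\qquad\text{for all Borel sets }U.
\end{equation}
Thus $\mu\lfloor S_j\le j\,\cH^{n+1}_p$, and so $\mu\ll\cH_p^{n+1}$.

Among all countable unions of regular graphs, choose one, $\Sigma$, of maximal $\mu$-measure. Suppose, for a contradiction, that $\mu(\R^{n+1}\setminus\Sigma)>0$. By Egorov's theorem, there are $j\ge1$ and a Borel set $G\subset S_j\setminus\Sigma$ with $\mu(G)>0$, such that $\Theta^{n+1,*}(\cdot,\mu)>1/j$ on $G$ and
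\begin{equation}\label{e:egorov}
\lim_{s\to0}\ \sup_{\X\in G}\int_0^s\beta_\mu(\X,r)^2\,\frac{dr}r=0 .
\end{equation}
Write $\|\mu\|$ for the total mass of $\mu$, and put
\[
\kappa:=\frac{\mu(G)}{j\|\mu\|},\qquad\delta:=\frac{\kappa}{3j\,20^{n+1}} .
\]
Let $\ve$ be given by Proposition~\ref{p:graph} for this $\delta$. Using \eqref{e:egorov}, fix $s>0$ such that $\int_0^{40Ks}\beta_\mu(\X,r)^2\,dr/r\le\ve^2$ for all $\X\in G$.

Each point of $G$ is the center of a ball $B$ of radius $R<s$ with $\mu(B)>R^{n+1}/j$. The $5r$-covering lemma \cite[Theorem~1.2]{Hei} says that a family of balls of bounded radii has a disjoint subfamily whose fivefold enlargements cover the union of the family. We thus obtain countably many disjoint balls $B_i$, of radii $R_i<s$, with $G\subset\bigcup_i5B_i$ and $\sum_iR_i^{n+1}\le j\|\mu\|$. Since
\[
\sum_i\mu(G\cap5B_i)\ge\mu(G)\ge\kappa\sum_iR_i^{n+1},
\]
some index $i$ satisfies $\mu(G\cap5B_i)\ge\kappa R_i^{n+1}$.

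Let $R:=20R_i$ and $T(X,t):=(X/R,t/R^2)$. Define
\[
F:=T(G\cap5B_i),\qquad\nu:=j^{-1}R^{-(n+1)}\,T_\#\big(\mu\lfloor(G\cap5B_i)\big).
\]
Then $\diam F\le1/2$ and $\nu(F)\ge3\delta$, and \eqref{e:Sj} gives \eqref{e:growth}. Moreover, $\beta_\nu(T\X,r)\le\beta_\mu(\X,Rr)$, so \eqref{e:small} holds by the choice of $s$. Proposition~\ref{p:graph} provides a regular graph $\Gamma$ with $\nu(\Gamma)\ge\delta$. The regular graph $T^{-1}(\Gamma)$ then meets $G$ in a set of positive $\mu$-measure, which contradicts the maximality of $\Sigma$. Hence $\mu$ is parabolic rectifiable. \qed

\section{Rectifiability implies finite Jones function}\label{s:nec}

\begin{prop}[The Jones function along a regular graph]\label{p:nec}
Let $g$ be regular, let $\Phi(z):=(z,g(z))$, and let $\mu$ be any finite Borel measure on $\R^{n+1}$. Then
\[
\int_0^1\beta_\mu(\Phi(z),r)^2\,\frac{dr}r<\infty\qquad\text{for Lebesgue-a.e. }z\in\Pee .
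\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $n$ and the Lipschitz constant of $g$.

\textbf{Step 1:} the decomposition. Let $m:=\pi_\#\mu$ and $\lambda>0$. Let $\{Q_i\}$ be the maximal dyadic cubes with $m(Q_i)>\lambda|Q_i|$, and put $G:=\Pee\setminus\bigcup_iQ_i$. Then
\begin{equation}\label{e:CZ}
m(Q_i)\le2^{n+1}\lambda|Q_i|,\qquad m(S)\le\lambda|S|\quad\text{for all Borel sets }S\subset G.
\end{equation}
The first bound holds by maximality. For the second, write an open set $U\supset S$ as a disjoint union of dyadic cubes. Those that meet $G$ satisfy $m(Q)\le\lambda|Q|$, so $m(S)\le\lambda|U|$.

The complement of $Z:=\Pee\setminus\bigcup_i3Q_i$ has measure at most $3^n\|\mu\|/\lambda$. As $\lambda$ is arbitrary, it suffices to prove the conclusion for a.e. $z\in Z$.

\textbf{Step 2:} a pointwise bound. For $\Y=(y,h)$, let
\[
e(\Y):=|h-g(y)|+\sum_i\ell(Q_i)\mathbf 1_{Q_i}(y).
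\]
Fix $z\in Z$ and $r>0$. If $Q_i$ meets $B(z,r)$, then $\ell(Q_i)<r$ by (D2), and so $Q_i\subset B(z,2nr)$. Since $g$ is Lipschitz, it follows that
\begin{equation}\label{e:e}
e(\Y)\le C_0r\qquad\text{for }\Y\in B(\Phi(z),r).
\end{equation}
Let $L$ be affine, with graph $V$. Given $\Y=(y,h)$, take $w=y$ if $y\in G$, and take any $w\in Q_i$ if $y\in Q_i$. In both cases,
\[
\dist(\Y,V)\le\rho(\Y,\Phi(w))+|g(w)-L(w)|\lesssim e(\Y)+|g(w)-L(w)| .
\]
Square this, average over $w\in Q_i$ in the second case, and integrate over $\Y\in B(\Phi(z),r)$. The terms involving $g-L$ contribute at most
\[
\int_{G\cap B(z,r)}|g-L|^2\,dm+\sum_{i:\,Q_i\cap B(z,r)\ne\emptyset}m(Q_i)\fint_{Q_i}|g-L|^2\ \lesssim\ \lambda\int_{B(z,2nr)}|g-L|^2,
\]
by \eqref{e:CZ}. Taking the infimum over $L$, we obtain
\begin{equation}\label{e:pointwise}
\beta_\mu(\Phi(z),r)^2\lesssim\lambda\,\gamma_g(z,2nr)^2+\frac1{r^{n+3}}\int_{B(\Phi(z),r)}e^2\,d\mu .
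\end{equation}

\textbf{Step 3:} integration. By \eqref{e:regular}, the first term on the right of \eqref{e:pointwise} is integrable on $(0,1)$ against $dr/r$ for a.e. $z$. For the second term, fix $\Y$ and $r$. The set of $z\in Z$ with $\Y\in B(\Phi(z),r)$ has measure $\lesssim r^{n+1}$, and by \eqref{e:e} it is empty unless $r\ge e(\Y)/C_0$. Tonelli's theorem gives
\[
\int_Z\int_0^1\frac1{r^{n+3}}\int_{B(\Phi(z),r)}e^2\,d\mu\,\frac{dr}r\,dz
\lesssim\int_{\{e>0\}}e(\Y)^2\int_{e(\Y)/C_0}^\infty\frac{dr}{r^3}\,d\mu(\Y)\lesssim\|\mu\| .
\]
So the second term is also integrable against $dr/r$ for a.e. $z\in Z$.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem~\ref{t:main}}]
Let $\mu$ be parabolic rectifiable, and let $\Gamma$ be one of the covering graphs. After a spatial rotation, $\Gamma=\Phi(\Pee)$ as above. By Proposition~\ref{p:nec}, the Jones function is finite on $\Gamma\setminus\Phi(N)$ for some set $N$ with $|N|=0$. We can cover $N$ by dyadic cubes of arbitrarily small total volume, and $\diam(\Phi(Q))^{n+1}\lesssim|Q|$ for each of them. Hence $\cH_p^{n+1}(\Phi(N))=0$, and so $\mu(\Phi(N))=0$. Since there are countably many graphs, \eqref{e:jones} follows. The other implication was proved in Section~\ref{s:suff}.
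\end{proof}

\begin{thebibliography}{BHHLN23}

\bibitem[AT15]{AT} J.~Azzam and X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015), 1371--1412.

\bibitem[BGHH26]{BGHH} S.~Bortz, A.~Gurung, P.~Hidalgo-Palencia and M.~Hyde, \emph{Characterization of parabolic rectifiability in terms of Jones' square function}, arXiv:2611.22866 (2026).

\bibitem[BHHLN23]{BHHLN} S.~Bortz, J.~Hoffman, S.~Hofmann, J.~L.~Luna Garcia and K.~Nystr\"om, \emph{Corona decompositions for parabolic uniformly rectifiable sets}, J. Geom. Anal. \textbf{33} (2023); arXiv:2103.12497.

\bibitem[Dab21]{Dab} D.~D\k{a}browski, \emph{Sufficient condition for rectifiability involving Wasserstein distance $W_2$}, J. Geom. Anal. \textbf{31} (2021); arXiv:1904.11004.

\bibitem[Dor85]{Dor} J.~R.~Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

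\bibitem[DS91]{DS} G.~David and S.~Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem[DT12]{DT} G.~David and T.~Toro, \emph{Reifenberg parameterizations for sets with holes}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem[ENV16]{ENV} N.~Edelen, A.~Naber and D.~Valtorta, \emph{Quantitative Reifenberg theorem for measures}, arXiv:1612.08052 (2016).

\bibitem[Hei01]{Hei} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[HHM26]{HHM} J.~Hoffman, M.~Hyde and M.~Mourgoglou, \emph{Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals}, arXiv:2610.42142 (2026).

\bibitem[HLN03]{HLN} S.~Hofmann, J.~L.~Lewis and K.~Nystr\"om, \emph{Existence of big pieces of graphs for parabolic problems}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 355--384.

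\bibitem[Jon90]{Jon} P.~W.~Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[Koi26]{Koi} R.~Koirala, \emph{Parabolic rectifiable Reifenberg for measures}, arXiv:2610.35809 (2026).

\bibitem[KW80]{KW} R.~Kaufman and J.-M.~Wu, \emph{Singularity of parabolic measures}, Compositio Math. \textbf{40} (1980), 243--250.

\bibitem[L\'eg99]{Leg} J.~C.~L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem[LM95]{LM} J.~L.~Lewis and M.~A.~M.~Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. \textbf{114} (1995).

\bibitem[Ste70]{Ste} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Tol15]{Tol} X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part I}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3643--3665; correction, ibid. (2019).

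\end{thebibliography}

\end{document}
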